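\documentclass[reqno, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\centerline{\large{\bf A necessary and sufficient condition}}
\centerline{\large{\bf for uniqueness of solutions to continuity equations}}

\vspace*{0.4cm}

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}

We extend the uniqueness theorem of Bogachev, Da Prato, R\"ockner and Shaposhnikov for signed measure solutions of the continuity equation on $\R^d$ to Lyapunov matrices depending on time. For $d\ge 3$ and an arbitrary Borel vector field, we prove that the resulting condition is also necessary for uniqueness. For $d=1$ and $d=2$ it is not necessary.

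\section*{Introduction}

We ask when the Cauchy problem for the continuity equation
$$
\partial_t\mu_t+{\rm div}(b\mu_t)=0
$$
with a Borel vector field $b$ on $\R^d$ has at most one solution in a given class of signed, possibly singular, measures.

Many sufficient conditions are known. For solutions with densities they go back to DiPerna and Lions \cite{DiPL} and Ambrosio \cite{A04}. Recently De Philippis and Franchi \cite{DPF} treated fields with an $L^p$ Osgood condition, and Colombo and Sorella \cite{CS} found the optimal integrability range for signed solutions with Sobolev fields. For signed measures, uniqueness holds under Osgood conditions (see \cite{AB}, \cite{CJMO}), but it does not follow from uniqueness for the ordinary equation $\dot x=b(x,t)$ (see \cite{BG}).

Bogachev, Da Prato, R\"ockner and Shaposhnikov \cite{BDRS} gave a condition that imposes no regularity on $b$ and lets the class of measures depend on $b$. They showed that the difference $\mu$ of two solutions vanishes, under a growth assumption, if there are smooth fields $b_k$ and functions $W_k(x)\ge c>0$ such that locally
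\begin{equation}\label{old}
\langle b_k,\nabla W_k\rangle\le \bigl(C-2\lambda(Db_k)\bigr)W_k,
\qquad \int |b-b_k|\sqrt{W_k}\,d|\mu|\to 0 .
\end{equation}
Here $\lambda(A)=\max_{|\xi|=1}\langle A\xi,\xi\rangle$. This condition misses some simple uniqueness classes (see Example \ref{ex-strict}).

Some equivalent forms of uniqueness are also known. Bouchut and Crippa \cite{BC} showed that it is equivalent to renormalization and to approximation of solutions by smooth functions; see \cite{GKPZ} for square-integrable fields. For nonnegative bounded densities, Ambrosio, Bianchini, Renzi and Vitillaro \cite{ABRV} characterized it by the non-branching of trajectories. These results concern absolutely continuous solutions and do not provide approximations of the field as in (\ref{old}).

Our main result turns the theorem of \cite{BDRS} into an equivalence. We replace $W_k(x)$ by matrices $V_k(x,t)$, bounded from below only at the final time, and weaken the growth assumption. The new condition implies uniqueness in every dimension (Theorem \ref{th1}). For $d\ge 3$ it is also necessary for uniqueness in the class of measures dominated by an arbitrary reference measure, with no assumption on $b$ beyond local integrability (Theorem \ref{th2}). Necessity fails for $d=1$ and $d=2$ (Examples \ref{ex-1} and \ref{ex-2}). In these dimensions one obtains an equivalence by regarding the equation as an equation on $\R^3$.

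Sufficiency rests on Holmgren's duality argument, as in \cite{BDRS}. The matrix inequality we use is the classical one for contracting metrics (see \cite{Lew}). The main work is the converse. The Hahn--Banach theorem gives approximate first integrals, in the spirit of \cite{BC}, but these need not come from any flow, and we have to replace them by diffeomorphisms. Dimension three enters for the same reason as in Shnirelman's work \cite{Sh}: finitely many moving points cannot form a nontrivial braid.

As an application, we prove uniqueness for $b(x)=a(x)w(x)$, where $w$ is locally Lipschitz and $a\ge0$ is a locally bounded Borel function. This removes the continuity and monotonicity assumptions from several results of \cite{BDRS}.

\section{Main result}

Let $b\colon \R^d\times[0,T]\to\R^d$ be a Borel mapping. Set $\LL u=\partial_tu+\langle b,\nabla u\rangle$; on vector functions $\LL$ acts componentwise. All measures on $\R^d\times[0,s]$ below have the form $\mu=\mu_t(dx)\,dt$, where $t\mapsto|\mu_t|(U)$ is integrable for every ball $U$. Following \cite{BDRS}, we call $\mu$ a solution on $[0,s]$ of the problem
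\begin{equation}\label{e1}
\partial_t\mu+{\rm div}(b\mu)=0,\quad \mu|_{t=0}=\nu,
\end{equation}
where $\nu$ is a locally bounded measure, if $b\in L^1(|\mu|,U\times[0,s])$ for all balls $U$ and
\begin{equation}\label{ee1}
\int u(x,t)\,d\mu_t=\int u(x,0)\,d\nu+\int_0^t\!\int \LL u\,d\mu_r\,dr
\end{equation}
for almost all $t$ and all compactly supported $u\in C^1(\R^d\times[0,s])$. By separability, it does not matter whether the exceptional set of times may depend on $u$.

Fix a nonnegative measure $m=m_t\,dt$ such that $b\in L^1(m,U\times[0,T])$ for all balls $U$. Let $\MM(m)$ be the class of measures $\mu$ with $|\mu|\le Cm$ for some $C$. For a nonnegative symmetric matrix $V$ we write $|\xi|_V=\langle V\xi,\xi\rangle^{1/2}$. The Jacobian matrix in $x$ is denoted by $D$.

\vskip .1in
\noindent
{\bf Condition (L).} For almost every $s\in(0,T)$ and every ball $U$, there are smooth fields $b_k$ on $\R^d\times[0,s]$, each of them bounded, and nonnegative symmetric matrices $V_k(x,t)$ of class $C^1$ such that

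\, {\rm (i)} \, $V_k(x,s)\ge I$ for all $x$,

\, {\rm (ii)} \, $\partial_tV_k+\sum_i b_k^i\partial_{x_i}V_k+V_kDb_k+(Db_k)^{*}V_k\le 0$ on $\R^d\times[0,s]$,

\, {\rm (iii)} \, $\displaystyle\lim_{k\to\infty}\int_0^s\!\int_U|b-b_k|_{V_k}\,dm_t\,dt=0$.

\vskip .1in
\noindent
{\bf Condition (G).} Either $\langle b(x,t),x\rangle\ge -C(1+|x|^2)$ $m$-a.e. for some $C>0$, or
$$
\liminf_{N\to\infty}N^{-1}\int_0^T\!\int_{N<|x|<2N}|b|\,dm_t\,dt=0 .
$$

\begin{theorem}\label{th1}
Let $d\ge1$, $T'\le T$, and let {\rm (L)} hold. Then every solution $\mu\in\MM(m)$ of {\rm(\ref{e1})} on $[0,T']$ satisfies
\begin{equation}\label{kato}
\int\chi(x,t)\,d|\mu_t|\le\int\chi(x,0)\,d|\nu|+\int_0^t\!\int\LL\chi\,d|\mu_r|\,dr
\end{equation}
for almost all $t$ and all compactly supported nonnegative $\chi\in C^1$. If {\rm (G)} also holds, then any two solutions of {\rm(\ref{e1})} on $[0,T']$ whose difference is in $\MM(m)$ coincide.
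\end{theorem}

\begin{theorem}\label{th2}
Let $d\ge3$. Suppose that, for every $s\in(0,T)$, zero is the only compactly supported solution in $\MM(m)$ of {\rm(\ref{e1})} on $[0,s]$ with $\nu=0$. Then {\rm (L)} holds. Moreover, the fields $b_k$ can be taken compactly supported and convergent to $b$ in $L^1(m,U\times[0,s])$.
\end{theorem}

\begin{remark}\rm
Theorem \ref{th1} with $m=|\mu^1-\mu^2|$ contains both main theorems of \cite{BDRS} (Theorems 1.1 and 1.4 there). Their hypotheses imply the first and the second alternative in (G), respectively. On each ball they also give (\ref{old}) with $C-\delta|b_k|^2$ in place of $C$, for some $\delta>0$. This is assumed in the second theorem, while in the first the $b_k$ are uniformly bounded on balls.

As in \cite{BDRS}, take $\zeta\in C_0^\infty(\R^d)$ with $0\le\zeta\le1$, $\zeta=1$ on $U$ and $|\nabla\zeta|^2\le C'\zeta$. Let $b_k$, $W_k$ correspond to an open ball containing the support of $\zeta$. Extend $W_k$ from a neighborhood of this support to $\R^d$, keeping $W_k\ge c$. Since
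$$
2\lambda(D(\zeta b_k))\le2\zeta\lambda(Db_k)+\delta\zeta|b_k|^2+C'/\delta,
$$
the fields $\zeta b_k$ and the matrices $c^{-1}e^{(C+C'/\delta)(s-t)}W_kI$ satisfy (i)--(iii).
\end{remark}

We first express (L) in terms of flows. Let $\DD$ be the group of smooth orientation preserving diffeomorphisms of $\R^d$. An {\it isotopy} on an interval is a smooth mapping $\Phi(x,t)$ such that $\Phi_t=\Phi(\cdot,t)\in\DD$ for all $t$. Its {\it velocity} is $v_\Phi=-(D\Phi)^{-1}\partial_t\Phi$. Thus $\Phi$ is constant along the trajectories of $v_\Phi$ and
$$
\LL\Phi=D\Phi\,(b-v_\Phi).
$$
When $s$ and $U$ are fixed, $\|\cdot\|$ denotes the norm of $L^1(m,U\times[0,s])$.

\begin{lemma}\label{l-iso}
For given $s$ and $U$, sequences satisfying {\rm (i)--(iii)} exist if and only if $\inf\|\LL\Phi\|=0$, where $\Phi$ runs over the isotopies on $[0,s]$ with $\Phi_s=\id$. If $\|\LL\Phi^k\|\to0$ for such isotopies, then one can take compactly supported fields $b_k$ equal to $v_{\Phi^k}$ on $U\times[0,s]$.
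\end{lemma}
\begin{proof}
Let $X_{t,r}$ be the flow of $b_k$ from time $t$ to time $r$. Put $x(r)=X_{t,r}(x)$ and $\xi(r)=DX_{t,r}(x)\xi$. The derivative of $\langle V_k(x(r),r)\xi(r),\xi(r)\rangle$ is the value at $\xi(r)$ of the quadratic form in (ii). Hence (i) and (ii) give $|DX_{t,s}(x)\xi|\le|\xi|_{V_k(x,t)}$. The isotopy $\Phi_t=X_{t,s}$ has velocity $b_k$, so $|\LL\Phi|\le|b-b_k|_{V_k}$.

Conversely, let $\Phi$ be an isotopy with $\Phi_s=\id$. The trajectories of $v_\Phi$ that meet $\overline U\times[0,s]$ fill a compact set. Multiply $v_\Phi$ by a cut-off function equal to $1$ near this set, and call the result $b_k$. Then $X_{t,s}=\Phi_t$ on $U$. The matrix $V_k=(DX_{t,s})^*DX_{t,s}$ satisfies (i) and (ii) with equalities, and $|b-b_k|_{V_k}=|\LL\Phi|$ on $U\times[0,s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Write $\mu=\sigma|\mu|$ and $\mu_0=\nu$. Let $S\subset(0,T')$ be a full measure set of times at which (\ref{ee1}) and (L) hold. We may assume that $\chi\le1$. Take $\zeta\in C_0^\infty(\R^d)$ with $0\le\zeta\le1$ that equals $1$ on the supports of all $\chi(\cdot,t)$, and set $N(r)=\int\zeta\,d|\mu_r|$.

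Fix $t\in S$ and $n\ge3$. Let $\tau=t/(n-1)$ and $\eta=n^{-2}$. For $u\in(0,\tau)$ consider the partition
\begin{equation}\label{part}
t_0=0,\qquad t_j=u+(j-1)\tau\quad(1\le j\le n-1),\qquad t_n=t.
\end{equation}
The mean over $u$ of $\tau\sum_{j=2}^{n-1}N(t_j)$ is $\int_\tau^tN\,dr$. So we can choose $u$ such that $t_1,\dots,t_n\in S$ and
\begin{equation}\label{riem}
\sum_{j=1}^n(t_j-t_{j-1})N(t_j)\ge\int_\tau^tN\,dr .
\end{equation}
Choose $\psi_j\in C_0^\infty(\R^d)$ with $|\psi_j|\le1$ and $\int\zeta\psi_j\,d\mu_{t_j}\ge N(t_j)-\eta$. Composing $\psi_j$ with an isotopy from Lemma \ref{l-iso}, we obtain a smooth function $f_j$ on $\R^d\times[0,t_j]$ with
$$
|f_j|\le1,\qquad f_j(\cdot,t_j)=\psi_j,\qquad \int_0^{t_j}\!\!\int\zeta|\LL f_j|\,d|\mu|\le\eta .
$$
Let $f^{(n)}$ be equal to $f_j$ at times in $(t_{j-1},t_j]$. We apply (\ref{ee1}) to $\chi f_j$ between $t_{j-1}$ and $t_j$ and sum over $j$. This gives
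\begin{equation}\label{pre}
\int\chi\,d|\mu_t|\le\int\chi\,d|\nu|+\int_0^t\!\int\sigma f^{(n)}\LL\chi\,d|\mu|+2n\eta .
\end{equation}
Applying (\ref{ee1}) to $\zeta f_j$, we find for $r\in S\cap(t_{j-1},t_j)$ that
$$
\int\zeta f^{(n)}\,d\mu_r\ge N(t_j)-2\eta-\int_{t_{j-1}}^{t_j}\!\int|\LL\zeta|\,d|\mu| .
$$
Integration in $r$ and (\ref{riem}) yield
$$
0\le\int_0^t\!\int\zeta\,(1-\sigma f^{(n)})\,d|\mu|\le\int_0^\tau N\,dr+2\eta t+\tau\int_0^t\!\int|\LL\zeta|\,d|\mu| .
$$
Hence $\sigma f^{(n)}\to1$ in measure $\zeta|\mu|$ as $n\to\infty$. Now (\ref{kato}) follows from (\ref{pre}) by dominated convergence.

Let $\nu=0$ and let (G) hold. Take a smooth nonincreasing function $\kappa$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. In the first case of (G) put $\chi_N=\kappa(N^{-1}e^{2Ct}(1+|x|^2))$, so that $\LL\chi_N\le0$ $m$-a.e. In the second case put $\chi_N=\kappa(|x|/N)$, so that $\liminf_N\int|\LL\chi_N|\,dm=0$. In both cases (\ref{kato}) gives $\mu_t=0$ for almost all $t$.
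\end{proof}

The proof of Theorem \ref{th2} uses three lemmas. The first two allow an isotopy to jump in time at a cost equal to the $L^1$ norm of the jump. The third approximates mappings of rank one by diffeomorphisms with derivatives bounded in the mean. We need the following facts and notation.

(a) Any two elements of $\DD$ are joined by an isotopy (see \cite[\S6]{Mil}).

(b) For $d\ge3$ the space of $N$-tuples of distinct points of $\R^d$ is connected and simply connected. Indeed, it is the complement of finitely many linear subspaces of codimension $d$.

(c) Let $(z_n(u))_{n\le N}$, $u\in[0,1]$, be a smooth path in this space. Let $\varrho\in C_0^\infty(\R^d)$ equal $1$ near $0$ and have sufficiently small support. The time-one map of the field $\sum_nz_n'(u)\varrho(y-z_n(u))$ is the identity outside a compact set. Near $z_n(0)$ it is the translation taking $z_n(0)$ to $z_n(1)$. This map depends smoothly on additional parameters ranging over a compact set, and it is the identity for a constant path.

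(d) By {\it cells} of mesh $h$ we mean the open cubes with side $h$ centered at the points of $h\mathbb{Z}^d$. The center of the cell containing $x$ is denoted by $c(x)$. For $\vartheta\in(0,1)$ and large $i$, fix a smooth function $p$ on $\R$ with
$$
p'>0,\qquad p(u+h)=p(u)+h,\qquad p(u)=\vartheta u\ \hbox{ for } |u|\le h/2-1/i .
$$
Set $P_{\vartheta,i}(x)=(p(x_1),\dots,p(x_d))$. This diffeomorphism moves points by at most $h\sqrt d$. The mean of $|DP_{\vartheta,i}|$ over any cube $x+[0,h]^d$ is at most $d$. For $x$ in a cell and $i\ge i(x)$ we have $P_{\vartheta,i}(x)=c(x)+\vartheta(x-c(x))$.

\begin{lemma}\label{l-jump}
Let $d\ge3$, $F,G\in\DD$, $\varepsilon>0$, and let $\sigma$ be a finite nonnegative measure with compact support. There is an isotopy $\Psi$ on $[0,1]$ with $\Psi_0=F$, $\Psi_1=G$ and
$$
\int\!\!\int_0^1|\partial_\theta\Psi|\,d\theta\,d\sigma\le\int|F-G|\,d\sigma+\varepsilon,
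\qquad
\int\!\!\int_0^1|v_\Psi|\,d\theta\,d\sigma\le\varepsilon .
$$
\end{lemma}
\begin{proof}
We begin with the first inequality. Translate the cells of mesh $h<1$ so that their faces are $\sigma$-null. Let $c_1,\dots,c_N$ be the centers of the cells meeting the support of $\sigma$. A small perturbation of the straight segments gives a smooth path of distinct points $z_n(\theta)$ from $F(c_n)$ to $G(c_n)$, where $z_n$ has length at most $|F(c_n)-G(c_n)|+h$.

Let $\Psi^0$ be any isotopy from $F$ to $G$. By (b), the paths $(\Psi^0_\theta(c_n))_n$ and $(z_n(\theta))_n$ are smoothly homotopic with fixed ends. Applying (c) along this homotopy for each $\theta$, we get an isotopy $H_\theta$ with $H_0=H_1=\id$ such that $\Psi^1_\theta=H_\theta\circ\Psi^0_\theta$ takes $c_n$ to $z_n(\theta)$. The function $\ell(y)=\int_0^1|\partial_\theta\Psi^1(y,\theta)|\,d\theta$ is continuous.

Let $P=P_{1/i,i}$, translated together with the cells. We run through the three isotopies
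$$
F\circ((1-\theta)\id+\theta P),\qquad \Psi^1_\theta\circ P,\qquad G\circ(\theta\,\id+(1-\theta)P)
$$
in succession, with a smooth parametrization. For the resulting isotopy the first integral in the lemma is at most $Ch+\int\ell(P(x))\,d\sigma$, where $C$ depends only on $F$, $G$ and $\sigma$. As $i\to\infty$, the last integral tends to $\int\ell(c(x))\,d\sigma\le\int|F-G|\,d\sigma+Ch$. It remains to take $h$ small.

To obtain the second inequality as well, we change the parameter in a way depending on $x$. This is a version of the compression waves of Michor and Mumford \cite{MM}. Let $\Psi$ satisfy the first inequality and let $v=v_\Psi$. Suppose that a smooth function $A(x,\theta)$ equals $\theta$ outside a compact subset of $\R^d\times(0,1)$ and that
$$
\partial_\theta A>0,\qquad \partial_\theta A+\langle v,\nabla A\rangle>0 .
$$
Then $A$ increases from $0$ to $1$ with positive derivative both on the lines $x={\rm const}$ and on the curves $\Psi={\rm const}$. So the formula $\widetilde\Psi(x,A(x,\theta))=\Psi(x,\theta)$ defines an isotopy from $F$ to $G$. For $\widetilde\Psi$ the first integral is unchanged, and the second equals
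$$
\int\!\!\int_0^1|v|R\,d\theta\,d\sigma,\qquad R=\frac{\partial_\theta A}{\partial_\theta A+\langle v,\nabla A\rangle}.
$$
Choose finitely many vectors $\xi_j$ and smooth functions $0\le\zeta_j\le1$ with disjoint compact supports in $\R^d\times(0,1)$ such that $1/4\le\langle v,\xi_j\rangle\le1/2$ on the support of $\zeta_j$. We can do this so that the integral of $|v|\,d\theta\,d\sigma$ outside $\bigcup_j\{\zeta_j=1\}$ is less than $\varepsilon/6$. For small $\eta>0$, let $g$ be a smooth $1$-periodic function with $g'\ge\eta-1$ everywhere and $g'=\eta-1$ on $[\eta,1]$. Set
$$
A=\theta+n^{-1}\sum_j\zeta_j\,g\bigl(n(\theta-\langle\xi_j,x\rangle)\bigr),\qquad n\in\mathbb{N}.
$$
On the support of $\zeta_j$ the numerator and the denominator of $R$ are, up to $O(1/n)$,
$$
1+\zeta_jg'\ge\eta\qquad\hbox{and}\qquad 1+\zeta_jg'(1-\langle v,\xi_j\rangle)\ge1/4 .
$$
For large $n$ both are positive, $R\le3$ everywhere, and $R\le5\eta$ where $\zeta_j=1$ and $g'=\eta-1$. For each $x$ and $j$, the set of $\theta$ with $g'\ne\eta-1$ has measure at most $\eta$. So the second integral is at most $\varepsilon/2+C\eta$ with $C$ independent of $\eta$.
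\end{proof}

Fix a ball $U$. We call $t\in(0,T)$ {\it regular} if it is a Lebesgue point of $r\mapsto\int_Ug\,dm_r$ for every $g\in C(\overline U)$. By separability, almost every $t$ is regular. For an isotopy $\Phi$ on $[t',t'']$ put
$$
J(\Phi)=\int_{t'}^{t''}\!\!\int_U\bigl(|\LL\Phi|+|b-v_\Phi|\bigr)\,dm_t\,dt .
$$

\begin{lemma}\label{l-glue}
Let $d\ge3$ and $0=t_0<t_1<\dots<t_n=s$, where $t_1,\dots,t_n$ are regular. Let $\Phi^j$ be isotopies on $[t_{j-1},t_j]$ and let $\Phi^{n+1}_s=\id$. Then the infimum of $J$ over the isotopies on $[0,s]$ with $\Phi_s=\id$ does not exceed
\begin{equation}\label{broken}
\sum_{j=1}^nJ(\Phi^j)+\sum_{j=1}^n\int_U|\Phi^j_{t_j}-\Phi^{j+1}_{t_j}|\,dm_{t_j}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi$ be given by Lemma \ref{l-jump} for $F=\Phi^j_{t_j}$, $G=\Phi^{j+1}_{t_j}$ and $\sigma=m_{t_j}|_U$. On $[t_j-\delta,t_j]$ replace $\Phi^j_t$ by
$$
\Phi_t=\Psi_\theta\circ F^{-1}\circ\Phi^j_t,\qquad\theta=(t-t_j+\delta)/\delta .
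$$
As $\delta\to0$, we have uniformly on $U\times[t_j-\delta,t_j]$
$$
D\Phi=O(1),\qquad \partial_t\Phi=\delta^{-1}\partial_\theta\Psi+O(1),\qquad v_\Phi=\delta^{-1}v_\Psi+O(1).
$$
Since $t_j$ is regular, the contribution of this interval to $J$ tends to $\int\!\!\int(|\partial_\theta\Psi|+|v_\Psi|)\,d\theta\,d\sigma$, which is at most $\int|F-G|\,d\sigma+2\varepsilon$.

Doing this for all $j$, we obtain a continuous and piecewise smooth family $\Phi_t$ ending at $\id$. Replace it by $\Phi_{\kappa(t)}$, where $\kappa$ is smooth, $0\le\kappa'\le2$, $\kappa\equiv t_*$ near each corner $t_*$, and $\kappa(t)=t$ outside short intervals around the corners. This is an isotopy. The change in $J$ tends to zero with the lengths of these intervals, because $1+|b|$ is integrable.
\end{proof}

\begin{lemma}\label{l-stat}
Let $d\ge3$, $h>0$, $R>0$, and let $B$ be a ball. There is a number $\Lambda$ with the following property. If a function $g$ is affine on each cell of mesh $h$ and $|g|+|\nabla g|\le R$ there, then there are $G_i\in\DD$ such that $G_i\to ge_1$ almost everywhere in $B$, $|G_i|\le\Lambda$ in $B$, and the mean of $|DG_i|$ over any cube $x+[0,h]^d\subset B$ is at most $\Lambda$.
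\end{lemma}
\begin{proof}
Let $c_1,\dots,c_N$ be the centers of the cells meeting $B$. By (b) and (c), there are $H\in\DD$ and $r\in(0,1/4)$ such that $H(y)=y-c_n+ne_d$ for $|y-c_n|\le r$. Fix $\vartheta\in(0,1)$ with $\vartheta h\sqrt d\le r$. These choices do not depend on $g$.

On the $n$th cell write $g(x)=\alpha_n+\langle\xi_n,\vartheta(x-c_n)\rangle$. We write points of $\R^d$ as $y=(y',y_d)$. Since $d-1\ge2$, there are skew-symmetric matrices $S_n$ of order $d-1$ with $|S_n|\le\pi$ and $e^{S_n}\xi_n'=|\xi_n'|e_1$. Take a nonnegative $\varrho\in C_0^\infty(-1/2,1/2)$ equal to $1$ on $[-1/4,1/4]$ and set
$$
S(u)=\sum_n\varrho(u-n)S_n,\qquad q(u)=\sum_n\varrho(u-n)|\xi_n'|,
$$
$$
\alpha(u)=\sum_n\varrho(u-n)\bigl(\alpha_n+\xi_{n,d}(u-n)\bigr).
$$
With $\widehat y=e^{S(y_d)}y'$, define
$$
A_i(y)=i^{-1}(\widehat y,y_d)+\bigl(q(y_d)\widehat y_1+\alpha(y_d)\bigr)e_1 .
$$
The last coordinate of $A_i$ is $y_d/i$. For fixed $y_d$ the other coordinates form an affine map of $y'$ with positive determinant. Hence $A_i\in\DD$. On bounded sets, $A_i$ is bounded in $C^1$ uniformly in $i$ and $g$. For $|z|\le r$ we have $A_i(ne_d+z)\to(\alpha_n+\langle\xi_n,z\rangle)e_1$. By (d), the diffeomorphisms $G_i=A_i\circ H\circ P_{\vartheta,i}$ have the required properties.
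\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
It suffices to treat a countable family of balls exhausting $\R^d$. Fix such a ball $U$, a regular time $s$ and $\varepsilon\in(0,1)$. By Lemmas \ref{l-iso} and \ref{l-glue}, it is enough to make the sum (\ref{broken}) less than $7\varepsilon$.

{\it Step 1: reduction to one function.}
Take cells of small mesh, translated so that their faces are null for $m_s|_U$. Let $c_1,\dots,c_N$ be the centers of those meeting $U$. By (b) and (c), there is a Lipschitz $H\in\DD$ with $H(ne_1)=c_n$. Let $K\ge1$ be a Lipschitz constant of $H$. Choosing $\psi\in C_0^\infty(\R^d)$ with $0\le\psi\le N$ that equals $n$ on a sufficiently large compact part of the $n$th cell, we get
\begin{equation}\label{s1}
\int_U|H(\psi(x)e_1)-x|\,dm_s<\varepsilon .
\end{equation}

{\it Step 2: an approximate first integral.}
We claim that the functions $\LL g$, where $g$ is smooth, compactly supported and $g(\cdot,s)=0$, are dense in $L^1(m,U\times[0,s])$. Let a bounded function $\rho$ annihilate them, and put $\mu=\rho\,m|_{U\times[0,s]}$. Taking $g(x,t)=u(x,t)\int_t^s\omega(r)\,dr$ with arbitrary smooth $\omega$, we obtain (\ref{ee1}) with $\nu=0$. By assumption $\mu=0$, and the claim follows from the Hahn--Banach theorem. Approximating $-\LL\psi$ by $\LL g$, we find a smooth compactly supported $f=\psi+g$ with
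\begin{equation}\label{s2}
f(\cdot,s)=\psi,\qquad K\|\LL f\|<\varepsilon .
\end{equation}

{\it Step 3: piecewise affine approximation.}
For cells of a new mesh $h<1$ put
$$
g(x,t)=f(c(x),t)+\langle\nabla f(c(x),t),x-c(x)\rangle .
$$
Let $\mathbb{E}$ denote the mean over $a\in[0,h]^d$. There is $C>0$, depending only on $f$ and $d$, such that $|g(x+a,s)-\psi(x)|\le Ch$ and
\begin{equation}\label{s3}
\mathbb{E}|g(x+a,t)-g(y+a,r)|\le|f(x,t)-f(y,r)|+Ch(|x-y|+|t-r|).
\end{equation}
Indeed, $f(x+a,t)-f(x,t)$ has Lipschitz constant $O(h)$ in $(x,t)$. On each cell, $g-f$ is $O(h^2)$ and has Lipschitz constant $O(h)$ in $(x,t)$. Finally, the proportion of $a$ for which $x+a$ and $y+a$ lie in different cells is at most $\sqrt d\,|x-y|/h$.

We fix $h$ so that
\begin{equation}\label{s4}
KCh\bigl(m_s(U)+\|2+|b|\|+1\bigr)<\varepsilon .
\end{equation}
Let $B$ be a ball containing the $(2+\sqrt d)$-neighborhood of $U$. Lemma \ref{l-stat} gives one number $\Lambda$ for all the functions $g(\cdot,t)$, $t\in[0,s]$.

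{\it Step 4: the isotopies.}
With $\Lambda$ now fixed, choose a smooth compactly supported field $\beta$ such that
\begin{equation}\label{s5}
K(1+2\Lambda+\max|\nabla f|)\,\|b-\beta\|<\varepsilon .
\end{equation}
Let $Y_{t,r}$ be its flow. Set
$$
\varphi=|\partial_tf+\langle\beta,\nabla f\rangle|+Ch(2+|\beta|).
$$
By (\ref{s2}), (\ref{s4}) and (\ref{s5}), $K\|\varphi\|<3\varepsilon$. Let $\tau=s/(n-1)$ with $n$ large. Then for $x\in U$ and $0\le r-t\le\tau$ we have $|Y_{t,r}(x)-x|\le1$, $|DY_{t,r}(x)|\le2$ and, by (\ref{s3}) and uniform continuity,
\begin{equation}\label{s6}
\mathbb{E}|g(x+a,t)-g(Y_{t,r}(x)+a,r)|\le\tau\varphi(x,t).
\end{equation}
Averaging over $u$, we find a partition (\ref{part}) of $[0,s]$ with regular $t_1,\dots,t_n$ such that
\begin{equation}\label{s7}
\tau\sum_{j=1}^{n-1}\int_U\varphi(x,t_j)\,dm_{t_j}\le\|\varphi\| .
\end{equation}
Let $G_i^j$ be the diffeomorphisms from Lemma \ref{l-stat} for $g(\cdot,t_j)$. Define
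$$
\Phi^j_t(x)=H\bigl(G^j_i(Y_{t,t_j}(x)+a)\bigr),\qquad t\in[t_{j-1},t_j].
$$

We estimate the mean of (\ref{broken}) over $a$. The velocity of $\Phi^j$ is $\beta$, and $\mathbb{E}|D\Phi^j_t(x)|\le2K\Lambda$ for every $x\in U$. So (\ref{s5}) gives $\mathbb{E}\sum_jJ(\Phi^j)<\varepsilon$ for all $i$. For $j<n$, dominated convergence and (\ref{s6}) give
$$
\limsup_{i\to\infty}\mathbb{E}\int_U|\Phi^j_{t_j}-\Phi^{j+1}_{t_j}|\,dm_{t_j}\le K\tau\int_U\varphi(x,t_j)\,dm_{t_j}.
$$
By (\ref{s7}), these terms add up to less than $3\varepsilon$. For the last term, (\ref{s1}) and (\ref{s4}) give
$$
\lim_{i\to\infty}\mathbb{E}\int_U|\Phi^n_s(x)-x|\,dm_s=\mathbb{E}\int_U|H(g(x+a,s)e_1)-x|\,dm_s<2\varepsilon .
$$
Hence (\ref{broken}) is less than $7\varepsilon$ for some $i$ and $a$.
\end{proof}

\section{Corollaries and examples}

We first combine the two theorems into a criterion valid in all dimensions. Then we give applications and show that the restriction $d\ge3$ in Theorem \ref{th2} is sharp.

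\begin{corollary}\label{c1}
Assume {\rm (G)}. The following statements are equivalent.

\, {\rm (1)} \, For every $s\le T$ and every $\nu$, problem {\rm(\ref{e1})} has at most one solution on $[0,s]$ in $\MM(m)$.

\, {\rm (2)} \, All such solutions satisfy {\rm(\ref{kato})}.

\, {\rm (3)} \, Condition {\rm (L)} holds for $b$ and $m$ if $d\ge3$, and for the field $(b,0)$ and the measure $(m_t\otimes\delta_0)\,dt$ on $\R^d\times\R^{3-d}$ if $d\le2$.
\end{corollary}
\begin{proof}
The solutions for $(b,0)$ dominated by a multiple of $(m_t\otimes\delta_0)\,dt$ are exactly the measures $(\mu_t\otimes\delta_0)\,dt$, where $\mu\in\MM(m)$ is a solution for $b$. So (1) implies (3) by Theorem \ref{th2}, and (3) implies (2) by Theorem \ref{th1}. The last paragraph of the proof of Theorem \ref{th1} shows that (2) implies (1).
\end{proof}

\begin{remark}\rm
Call a class $\MM$ of measures solid if it contains every $\mu$ with $|\mu|\le|\mu^1|+|\mu^2|$ for some $\mu^1,\mu^2\in\MM$. Examples are the measures with densities in $L^p_tL^q_x$, all bounded measures, and the measures whose variations vanish on a given set. Suppose that $b$ is bounded and $d\ge3$. By Corollary \ref{c1}, a solid class is a uniqueness class on all intervals $[0,s]$ if and only if (L) holds with $m=|\mu|$ for every $\mu$ in it. In particular, (L) holds for bounded fields in the uniqueness theorems of \cite{DiPL}, \cite{A04} and \cite{AB}. This is a consequence of those theorems and not a new proof of them.

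We do not know whether the matrices in Theorem \ref{th2} can always be chosen scalar, or bounded from below at all times uniformly in $k$.
\end{remark}

\begin{corollary}\label{c2}
Let $b(x)=a(x)w(x)$, where $w\colon\R^d\to\R^d$ is locally Lipschitz, $a\ge0$ is a locally bounded Borel function, and $\langle b(x),x\rangle\ge-C(1+|x|^2)$. Let $Z=\{a=0\}$. Then {\rm(\ref{e1})} has at most one solution such that
$$
|\mu_t|\bigl(Z\cap\partial Z\cap\{w\ne0\}\bigr)=0\quad\hbox{for almost all } t .
$$
\end{corollary}
\begin{proof}
The difference $\mu$ of two such solutions vanishes over the interior of $Z$, since $b=0$ there. So $m=|\mu|$ vanishes on $\{a=0,\,w\ne0\}$. Fix $s$ and $U$. Take uniformly bounded smooth functions $\widetilde a_k(x)\ge0$ with $\|a-\widetilde a_k\|\le k^{-2}$, and set $a_k=\widetilde a_k+1/k$. Then
$$
|a/a_k-1|\le k|a-\widetilde a_k|+(1+k\widetilde a_k)^{-1},
$$
and hence $\|(a/a_k-1)I_{\{w\ne0\}}\|\to0$.

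Take smooth, uniformly Lipschitz fields $w_l$ with a common compact support that converge to $w$ uniformly on $U$. Let $\Phi_t$ be the flow of $v=a_kw_l$ from time $t$ to time $s$. Then $|D\Phi|$ is bounded by a number depending on $k$ but not on $l$. Since $v$ does not depend on time, $D\Phi\,v=v(\Phi)$. This is bounded by a number $M$ independent of $k$ and $l$. We have $b-v=(a/a_k-1)v+a(w-w_l)$ everywhere, and $b-v=a_k(w-w_l)$ where $w=0$. Therefore, on $U\times[0,s]$,
$$
|\LL\Phi|\le M|a/a_k-1|I_{\{w\ne0\}}+C_k|w-w_l| .
$$
Letting $l\to\infty$ and then $k\to\infty$, we obtain (L) from Lemma \ref{l-iso}. Theorem \ref{th1} gives $\mu=0$.
\end{proof}

For $d=1$ and $w=1$ this is \cite[Corollary 2.1]{BDRS} without the continuity of $b$. For $b=-\beta(|x|^2)x$ and $b=-\beta(W)\nabla W$ it gives \cite[Example 2.6 and Remark 2.7]{BDRS} for every bounded Borel $\beta\ge0$, with no continuity or one-sided Lipschitz assumption.

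\begin{example}\label{ex-strict}\rm
Let $d=1$ and $b(x,t)=\beta(x+t)$, where $\beta(y)=\frac12\,{\rm sign}(y)\min(1,|y|^{1/2})$. Let $\beta_k$ be mollifications of $\beta$. Then (L) holds for every $m$ with
$$
b_k=\beta_k(x+t),\qquad V_k=4(1+\beta_k(x+t))^{-2}.
$$
So uniqueness holds among all locally bounded measures.

On the other hand, (\ref{old}) cannot hold for Lebesgue measure on $(-T,T)\times[0,T]$. For $w_k=\sqrt{W_k}$ it would give $\partial_x(w_kb_k)\le Cw_k/2$. We multiply this by $\chi(x)\varphi(x+t)$ and integrate. Here $\chi\not\equiv0$ and $\varphi$ are nonnegative and smooth, $\chi$ is supported in $(-2T/3,-T/3)$, and $\varphi$ is an even probability density supported in $(-T/3,T/3)$. After integration by parts we may replace $b_k$ by $b$ with an error $o(1)$. Since $\int\beta\varphi\,dy=0$, we obtain
$$
\Bigl(\int\beta'\varphi\,dy-\frac C2\Bigr)\int w_k\chi\,dx\le o(1).
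$$
If $\varphi$ is concentrated near $0$, this contradicts $w_k\ge\sqrt c$.
\end{example}

In the next two examples $b$ is bounded and statement (1) of Corollary \ref{c1} holds, but (L) fails in $\R^d$.

\begin{example}\label{ex-1}\rm
Let $d=1$ and $b(x)={\rm sign}\,x$. Let $S$ be a continuous strictly increasing singular function with $0<S(t)<t$ for $t>0$. Put $\gamma(t)=t-S(t)$ and $m_t=\delta_{\gamma(t)}+\delta_{-\gamma(t)}$.

In the region $x>0$, a solution $\mu\in\MM(m)$ satisfies $\partial_t\mu+\partial_x\mu=0$. So its support there is a union of segments of slope $1$. The graph of $\gamma$ contains no such segment, hence $\mu=0$ for $x>0$. By symmetry, $\mu=0$.

Let $\Phi$ be an isotopy with $\Phi_s=\id$. By the chain rule,
$$
\gamma(s)\mp\Phi(0,0)=\pm\int_0^s\LL\Phi(\pm\gamma(t),t)\,dt-\int_0^s\partial_x\Phi(\pm\gamma(t),t)\,dS(t).
$$
Adding these equalities and using $\partial_x\Phi>0$, we get $\|\LL\Phi\|\ge2\gamma(s)>0$ for $U=(-T,T)$. By Lemma \ref{l-iso}, (L) fails.
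\end{example}

\begin{example}\label{ex-2}\rm
Let $d=2$ and $T=2$. There are a continuous compactly supported field $b$, smooth outside the point $(x,t)=(0,0)$, and a bounded nonnegative solution $m$ such that uniqueness holds in $\MM(m)$ on every interval $[0,s]$, but (L) fails.
\end{example}
\begin{proof}
We identify $\R^2$ with $\mathbb{C}$. The measure $m$ will be carried by a sequence of pairs of trajectories, each pair winding many times around the previous one.

{\it Step 1: a property of the sine.}
There is $\eta>0$ such that for each $w_0\in\mathbb{C}$ one has
$$
|\sin w-\sin w_0|\ge\eta(1+|\sin w_0|)
$$
on some circle $|w-w_0|=r$ with $r\in[1,2]$. For bounded ${\rm Im}\,w_0$ this follows from periodicity and compactness, because the zeros of $\sin w-\sin w_0$ are isolated. For large $|{\rm Im}\,w_0|$ we take $r=1$ and use that $\sin w/\sin w_0$ is close to $e^{\mp i(w-w_0)}$.

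Fix $0<\delta<\min(1/4,\eta/14)$. Call a complex affine bijection $L$ admissible if $|L^{-1}(\pm1)\mp1|\le\delta$. Then $|L(z)-z|\le2\delta(1+|z|)$. So for admissible $L$, $L_0$ and $|z-z_0|\le\delta$ we have $|L(z)-L_0(z_0)|\le14\delta(1+|L_0(z_0)|)$. This proves the following.

\vskip .05in
$(*)$ {\it If ${\rm diam}\,S\le\delta$ and a connected set $W$ is mapped by the sine into $\bigcup_LL(S)$, where $L$ runs over the admissible maps, then ${\rm diam}\,W\le4$.}
\vskip .05in

{\it Step 2: the field and the measure.}
Let $K=8/\delta$ and $\phi_n(z)=\sin(Kz+i\alpha_n(z+2))$, where $\alpha_n>0$. On $[-1,1]$ the argument of the sine has positive and strictly increasing imaginary part. So $\phi_n$ is injective on $[-1,1]$, has nonzero derivative there and omits $\pm1$. As $\alpha_n\to0$, the image of $[-1,1]$ approaches $[-1,1]$. Starting from the disc $E_0=\{|z|\le2\}$, we can therefore choose inductively $\alpha_n$ and closed filled ellipses $E_n\subset E_0$, with $[-1,1]$ in their interiors, such that $\phi_n$ embeds $E_n$ into ${\rm int}\,E_{n-1}\setminus\{\pm1\}$. Set
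$$
g_0=\id,\qquad g_n=\phi_1\circ\dots\circ\phi_n|_{E_n},\qquad p_n^\pm=g_n(\pm1).
$$
Then $p_n^\pm\in g_n(E_n)\setminus g_{n+1}(E_{n+1})$, so all these points are distinct.

We use the disc theorem \cite[Chapter 8, Theorem 3.1]{H}: two orientation preserving embeddings of a closed disc into a connected open subset of the plane differ by a compactly supported isotopy of this set. Combining it with a radial contraction, we find numbers $\lambda_n,C_n>0$ with the following property. For each $\lambda\in(0,\lambda_n]$ there is an isotopy supported in ${\rm int}\,E_n$ that starts at $\id$, moves points with speed at most $C_n$, and ends at a map $Q$ with $Q\circ\phi_{n+1}=\lambda\,\id$ on $E_{n+1}$. We take it stationary near both ends.

Let $r_0=1$. Choose $r_n\to0$ with $0<r_{n+1}\le\lambda_nr_n$ and $2^nC_nr_n\to0$. Put $Y_t=\id$ for $t\ge1$. As $t$ decreases from $2^{-n}$ to $2^{-n-1}$, obtain $Y_t$ by composing $Y_{2^{-n}}$ with the $n$th isotopy for $\lambda=r_{n+1}/r_n$, rescaled to $r_nE_n$. By induction,
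\begin{equation}\label{scale}
Y_{2^{-n}}\circ g_n=r_n\,\id\quad\hbox{on } E_n .
\end{equation}
The field $b=(\partial_tY_t)\circ Y_t^{-1}$, with $b(\cdot,0)=0$, has the stated regularity. Its trajectories $\gamma_n^\pm(t)=Y_t(p_n^\pm)$ are constant for $t\le2^{-n-1}$, so their initial points are distinct. Set
$$
m_t=\sum_{n\ge0}2^{-n}\bigl(\delta_{\gamma_n^+(t)}+\delta_{\gamma_n^-(t)}\bigr).
$$
Since $b$ is smooth for $t>0$, a solution in $\MM(m)$ has constant masses on these trajectories. The masses are determined by the initial measure, which proves uniqueness.

{\it Step 3: failure of} (L).
Let $s\in[1,2)$ and $U\supset E_0$. Suppose that $\|\LL\Phi\|\le\delta$ for an isotopy with $\Phi_s=\id$. Put $F^0_t=\Phi_t\circ Y_t$. The path $t\mapsto F^0_t(p_n^\pm)$ has length at most $2^n\delta$. We construct continuous maps $F^j\colon E_j\times(0,s]\to\mathbb{C}$, injective for each $t$, with $F^j_s=\id$ and the following property.

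\vskip .05in
$({\rm P}_j)$ {\it For $n\ge j$, the path $t\mapsto F^j_t(g_j^{-1}(p_n^\pm))$ splits into $2^{n-j}$ consecutive arcs of diameter at most $\delta$.}
\vskip .05in

The map $F^0$ satisfies $({\rm P}_0)$. Suppose that $F^j$ is given. For $n=j$, property $({\rm P}_j)$ yields
\begin{equation}\label{pin}
|F^j_t(\pm1)\mp1|\le\delta\quad\hbox{for all } t .
\end{equation}
So the complex affine maps $L_t$ taking $F^j_t(\pm1)$ to $\pm1$ are admissible, and $L_s=\id$. By injectivity, $L_t\circ F^j_t\circ\phi_{j+1}$ omits $\pm1$ on $E_{j+1}$. The entire function $\phi_{j+1}$ is a covering over $\mathbb{C}\setminus\{\pm1\}$, and $E_{j+1}\times(0,s]$ is simply connected. Hence there is a continuous $F^{j+1}$ with
$$
\phi_{j+1}\circ F^{j+1}_t=L_t\circ F^j_t\circ\phi_{j+1},\qquad F^{j+1}_s=\id .
$$
Each $F_t^{j+1}$ is injective, because the right-hand side is. By $(*)$, for every connected set $\Omega\subset E_{j+1}\times(0,s]$,
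\begin{equation}\label{half}
{\rm diam}\,\{F^j_t(\phi_{j+1}(z))\colon (z,t)\in\Omega\}\le\delta
\ \Longrightarrow\ {\rm diam}\,F^{j+1}(\Omega)\le\frac4K=\frac\delta2 .
\end{equation}
Thus the arcs in $({\rm P}_j)$ with $n>j$ lift to arcs of diameter at most $\delta/2$. Joining them in pairs gives $({\rm P}_{j+1})$.

Finally, let $t=2^{-n}$ with $n$ large. By (\ref{scale}) and the continuity of $\Phi$ at $(0,0)$, the set $F^0_t(g_n(E_n))=\Phi_t(r_nE_n)$ has diameter at most $\delta$. Applying (\ref{half}) for $j=0,\dots,n-1$ with $\Omega=g_{j+1}^{-1}(g_n(E_n))\times\{t\}$, we get ${\rm diam}\,F^n_t(E_n)\le\delta$. This contradicts (\ref{pin}) for $j=n$. So $\|\LL\Phi\|>\delta$ for all $s\in[1,2)$ and all isotopies with $\Phi_s=\id$, and (L) fails by Lemma \ref{l-iso}.
\end{proof}

\end{document}
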